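\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\SB}{\mathcal{B}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\SZ}{\mathcal{Z}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
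\DeclareMathOperator{\spe}{sp}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Correspondences between moduli stacks]{Proper correspondences between moduli stacks of bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every proper correspondence between moduli stacks of principal bundles on smooth complex projective curves comes from Hecke modifications and an isomorphism of curves, provided the structure groups are simple of rank at least two. The genus is arbitrary, and the correspondence need not be flat or surjective over either side. In rank one the same holds when one projection has fibres of bounded dimension. This condition cannot be dropped: the stacks of $\SL_2$-bundles on any two curves are joined by a proper surjective correspondence. We also show that two smooth projective varieties are birational if and only if their stacks of torsion-free sheaves of a given rank $r\ge 3$ are joined by a proper correspondence.
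\end{abstract}

\maketitle

\section{Introduction}

Fix a connected smooth projective curve $X$ over $\CC$, and write $\SM(X,r,\xi)$ for the stack of vector bundles of rank $r\ge2$ and determinant $\xi$ on it. Kouvidakis and Pantev \cite{KP} showed that the automorphisms of the associated moduli space come from pullback, dualization and tensor product with a line bundle. Other proofs are in \cite{HR,BGM}, and principal bundles are treated in \cite{Fr}. For the stack itself, a Torelli theorem was obtained in \cite{ABGM}, and Alfaya, Biswas and G\'omez \cite{ABG} proved that in genus at least $4$ every isomorphism $\SM(X,r,\xi)\to\SM(X',r',\xi')$ is a composition of those three operations, which they call a basic transformation. Torelli theorems for stacky curves, twisted bundles and products have appeared since \cite{GGL1,GGL2,BDP}.

The most useful symmetries of these stacks, however, are not isomorphisms. They are the Hecke correspondences, which relate two bundles that agree away from finitely many points \cite{NR,BD}. In this paper we ask whether there are any others. Equivalently, we ask whether Hecke correspondences can be recognized from the stack alone, without reference to the curve.

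By a \emph{simple group scheme} $\SG$ on $X$ we mean the twist, by a principal bundle for the adjoint group, of a connected semisimple group with simple Lie algebra $\fg$. Its stack of torsors is denoted by $\Bun_\SG$. Constant group schemes give the usual stacks of principal bundles, and $\SG=\SL(E_0)$ gives $\SM(X,r,\det E_0)$.

\begin{definition}\label{def:corr}
A \emph{proper correspondence} between algebraic stacks $\SM$ and $\SM'$ is a diagram
\begin{equation}\label{eq:corr}
\SM\ \xleftarrow{\ p\ }\ \SZ\ \xrightarrow{\ q\ }\ \SM'
\end{equation}
in which $\SZ$ is nonempty and $p,q$ are representable and proper.

Suppose that $\SM=\Bun_\SG$ and $\SM'=\Bun_{\SG'}$, for simple group schemes on curves $X$ and $X'$, and that $\SZ$ is integral. The correspondence is \emph{of Hecke type} if there are
\begin{itemize}
\item a representable proper birational morphism $\widetilde\SZ\to\SZ$,
\item an isomorphism $\sigma:X'\times\widetilde\SZ\to X\times\widetilde\SZ$ over $\widetilde\SZ$,
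\item a relative effective divisor $D\subset X'\times\widetilde\SZ$, and
\item an isomorphism of Lie algebra bundles $\beta:\sigma^*\ad\SE\to\ad\SE'$ on the complement of $D$,
\end{itemize}
where $\SE$ and $\SE'$ are the pullbacks of the two universal torsors.
\end{definition}

For vector bundles this says that $\PP(\SE')$ is a Hecke modification of $\PP(\sigma^*\SE)$ or of $\PP(\sigma^*\SE^\vee)$. Our main result is the following.

\begin{theorem}[See Theorem \ref{thm:main}]\label{thm:intro}
Let $\SG$ and $\SG'$ be simple group schemes on smooth complex projective curves $X$ and $X'$ of any genus, and let $\SZ$ be an integral proper correspondence between $\Bun_\SG$ and $\Bun_{\SG'}$. If $\fg$ has rank one, assume that $p$ or $q$ has fibres of bounded dimension. Then $X\cong X'$, $\fg\cong\fg'$, and $\SZ$ is of Hecke type.
\end{theorem}

Thus, in rank at least two, any nonempty stack which is representable and proper over $\Bun_\SG$ determines the curve. This applies to theta divisors, Brill--Noether loci, blow-ups, ramified covers, stacks of parabolic bundles and Drinfeld compactifications. The size of the modification is bounded by the dimension of the fibres. Applying this to the graph of an isomorphism gives the classification of \cite{ABG} in every genus (Corollary \ref{cor:basic}).

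The extra hypothesis in rank one holds, for example, if one projection is flat or finite. Without it the conclusion fails for every pair of non-isomorphic curves.

\begin{theorem}[See Theorem \ref{thm:flexible}]\label{thm:introflex}
For any two smooth complex projective curves $X$ and $X'$, there is an integral proper correspondence between $\SM(X,2,\SO_X)$ and $\SM(X',2,\SO_{X'})$ with both projections surjective.
\end{theorem}

In higher dimension our method gives a birational Torelli theorem. Let $\ST(X,r)$ be the stack of torsion-free coherent sheaves of rank $r$ on a variety $X$.

\begin{theorem}[See Theorem \ref{thm:birational}]\label{thm:introbir}
Let $X$ and $X'$ be smooth complex projective varieties, and let $r\ge3$ and $r'\ge1$. There is a proper correspondence between $\ST(X,r)$ and $\ST(X',r')$ if and only if $r=r'$ and $X$ is birational to $X'$.
\end{theorem}

The argument of \cite{ABG} passes through the moduli space of semistable bundles, which the image of a correspondence may miss entirely. We follow instead the plan of Mostow's rigidity theorem \cite{Mo}. The role of the boundary at infinity is played by the set of maps $[\BA^1/\Gm]\to\SM$ sending $1$ to a given bundle. This set is the building of a group over the function field of $X$, and a proper morphism does not change it. Each point of $\SZ$ therefore gives a bijection between two buildings. We show that it is an isomorphism of buildings, and in rank at least two a theorem of Tits \cite{Ti} turns it into an isomorphism of fields and of groups. In rank one the building is only a set. There we differentiate the bijection at a general point, and use the bound on the fibres to prove that it is a M\"obius transformation. A compatibility with specialization then assembles the isomorphisms obtained at different points.

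The space of filtrations of a point of a stack, its description as a building for $BG$, and its invariance under proper morphisms are ideas of Halpern-Leistner \cite{HL}; see also \cite{He,AHL}. We prove the form of the invariance that we need. Recognizing the walls of a building as the places where it branches is a familiar device in rigidity theory; compare \cite{KL}.

Section \ref{sec:filtrations} describes the filtrations of a bundle, and Section \ref{sec:buildings} constructs the isomorphism of buildings. Section \ref{sec:specialization} studies it over a discrete valuation ring. Rank one is handled in Section \ref{sec:rankone}, and the main theorem is proved in Section \ref{sec:extension}. The last two sections contain the proofs of Theorems \ref{thm:introbir} and \ref{thm:introflex}.

\section{Filtrations of a point of the moduli stack}\label{sec:filtrations}

All fields contain $\CC$. In this section and the next, each of $\SM$, $\SM'$ is either a stack $\Bun_\SG$ on a curve or a stack $\ST(X,r)$ on a smooth projective variety.

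Let $K$ be algebraically closed and $E\in\SM(K)$. The automorphism group $G_E$ of the generic fibre of $E$ is a split reductive group over $K(X)$. For $\Bun_\SG$ this follows from Steinberg's theorem that torsors under a connected linear group over $K(X)$ are trivial \cite[Theorem 1.9]{St}. We write $\fg_E$ for the Lie algebra of the adjoint group of $G_E$. Subgroups of $G_E$ are understood to be defined over $K(X)$.

A cocharacter $\lambda$ of $G_E$ defines the parabolic subgroup
$$P(\lambda)=\{h\ \mid\ \lim_{s\to0}\lambda(s)h\lambda(s)^{-1}\text{ exists}\}.$$
The \emph{building} $\SB(E)$ is the set of rational cocharacters, where $\lambda$ is identified with its conjugates under $P(\lambda)$. The rational cocharacters of a split maximal torus form an \emph{apartment}. The \emph{chamber} of a Borel subgroup $B$ is $\{\lambda\mid P(\lambda)\supset B\}$; it is the closed dominant cone in the apartment of any maximal torus of $B$. A point $\lambda$ is \emph{regular} if $P(\lambda)$ is a Borel subgroup. We use three standard facts.
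\begin{itemize}
\item An apartment is a finite union of chambers.
\item A regular point lies in exactly one chamber, and any other point lies in infinitely many.
\item The intersections of chambers are the sets $\{\lambda\mid P(\lambda)\supset P\}$, and they correspond bijectively to the parabolic subgroups $P$.
\end{itemize}

Put $\Theta=[\BA^1/\Gm]$. A \emph{filtration} of a $K$-point $x$ of a stack is a morphism $f$ from $\Theta_K$ to the stack, with an isomorphism $f(1)\cong x$. Let $\Fil(x)$ be the set of isomorphism classes of filtrations.

For a split torus $T$, a \emph{cone} will mean a strongly convex rational polyhedral cone $\tau$ of full dimension in the space of rational cocharacters. The affine toric variety $U_\tau$ has a unique fixed point, called its origin. Each integral $\lambda\in\tau$ gives a morphism $\Theta\to[U_\tau/T]$.

\begin{lemma}\label{lem:linear}
Let $F$ be a field, and let $U$ be one of the following schemes with an action of a torus $T$:
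\begin{itemize}
\item the toric variety $U_\tau$ over $F$;
\item $\Spec O[x,y]/(x^ay^b-t)$, where $O$ is a complete discrete valuation ring over $\CC$ with uniformizer $t$ and residue field $F$, the integers $a\ge0$ and $b>0$ are coprime, and $T=\Gm$ acts with weight $b$ on $x$ and $-a$ on $y$.
\end{itemize}
Let $H$ be a connected reductive complex group. An equivariant $H$-torsor on $U$ whose fibre at the origin has an $F$-point is isomorphic to $U\times H$, with $T$ acting on $H$ through a homomorphism $\rho:T\to H$.
\end{lemma}

\begin{proof}
Choose an $F$-point of the fibre. The action on the fibre is then given by a homomorphism $\rho$, which is defined over $\CC$ for a suitable choice of the point. The point is fixed by the twisted action $w\mapsto s\cdot w\cdot\rho(s)^{-1}$.

Write $U=\Spec A$, and let $\fm$ be the ideal of the origin. Since the torsor is smooth and $T$ is linearly reductive, the point lifts to compatible equivariant sections over the rings $A/\fm^n$. These are graded homomorphisms from the coordinate ring of the torsor to $A/\fm^n$. In each degree $\chi$ we have $\varprojlim(A/\fm^n)_\chi=A_\chi$, so they define an equivariant section over $U$.
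\end{proof}

\begin{lemma}\label{lem:rees}
Let $E\in\SM(K)$.
\begin{enumerate}
\item Restriction to the generic point of $X_K$ identifies $\Fil(E)$ with the set of integral points of $\SB(E)$.
\item For each cone $\tau$ in a chamber of $\SB(E)$, there is a morphism $[U_\tau/T]\to\SM$ sending $1$ to $E$ and inducing the inclusion $\tau\subset\SB(E)$.
\item For any torus $T$ and any morphism $[U_\tau/T]\to\SM$ sending $1$ to $E$, the induced map $\tau\to\SB(E)$ is the restriction of a linear map to an apartment.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Rees construction, a filtration of a torsor is a parabolic reduction together with a dominant cocharacter defining its type \cite[\S1.F]{He}. This statement is local on $X$, so it applies to our twisted groups. A filtration in $\ST(X,r)$ is a weighted filtration by saturated subsheaves. Both kinds of data extend uniquely from the generic point. This proves (1).

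For (2), suppose first that $E$ is a torsor. The chamber gives a Borel subgroup scheme $B$ of the automorphism group scheme of $E$. Let $T$ be its torus quotient, and choose splittings $\iota_i:T\to B$ on the members $V_i$ of an affine cover of $X_K$. On $V_i\times U_\tau$ take the constant family $E$, with $T$ acting through $\iota_i$. Glue these families by $\iota_i(s)\iota_j(s)^{-1}$. This function of $s\in T$ extends to $U_\tau$, because $\iota_i$ and $\iota_j$ are conjugate under the unipotent radical and the roots of $B$ are regular on $U_\tau$.

If $E$ is a sheaf, let $E_1\subset\dots\subset E_r$ be the saturated flag defined by the chamber, and let $\chi_i$ be the character of $T$ attached to $E_i/E_{i-1}$. Take the family $\sum_i\chi_i^{-1}E_i\otimes\SO_{U_\tau}\subset E\otimes\SO_T$. It is an iterated extension of the sheaves $(E_i/E_{i-1})\otimes\SO_{U_\tau}$, so it is flat with torsion-free fibres.

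For (3), restrict the family to the generic point of $X_K$. Lemma \ref{lem:linear} gives $\rho:T\to G_E$, and the induced map is $\lambda\mapsto\rho\circ\lambda$.
\end{proof}

\section{Action of a correspondence on buildings}\label{sec:buildings}

Fix a proper correspondence \eqref{eq:corr}. Let $z\in\SZ(K)$ with $K$ algebraically closed, and put $E=p(z)$, $E'=q(z)$.

Given a filtration of $E$, the algebraic space $\SZ\times_\SM\BA^1$ is proper over $\BA^1$, and $z$ defines an equivariant section of it over $\Gm$. The section extends uniquely to $\BA^1$, and the extension is equivariant. Therefore both maps
$$\Fil(E)\ \longleftarrow\ \Fil(z)\ \too\ \Fil(E')$$
are bijective. They commute with the maps $s\mapsto s^n$ of $\Theta$, so we obtain a bijection
$$\varphi_z:\SB(E)\too\SB(E').$$
It is compatible with isomorphisms of points, with arbitrary embeddings of $K$ in algebraically closed fields, and with composition of correspondences.

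\begin{lemma}\label{lem:PL}
Each chamber of $\SB(E)$ has a subdivision into finitely many cones, each of which is mapped linearly by $\varphi_z$ into a chamber of $\SB(E')$.
\end{lemma}

\begin{proof}
Let $\tau$ be a cone in the chamber, and use Lemma \ref{lem:rees}(2) to form $W=\SZ\times_\SM U_\tau$. This algebraic space is proper over $U_\tau$, and $z$ gives an equivariant section over $T$. We claim that $\tau$ is a finite union of cones $\upsilon$ for which the section extends to a morphism $U_\upsilon\to W$.

Consider the total orders on the character group of $T$ for which the characters in the dual cone $\tau^\vee$ are nonnegative. They form a compact space for the topology of pointwise convergence. Each order defines a monomial valuation of $K(T)$. Its valuation ring is the filtered union of the local rings at the origin of the $U_\upsilon$, where $\upsilon\subset\tau$ and $\upsilon^\vee$ is nonnegative.

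By properness, the section extends to this valuation ring. Hence it extends to a neighbourhood of the origin in some such $U_\upsilon$. The translates of that neighbourhood cover $U_\upsilon$, so by equivariance and separatedness it extends to all of $U_\upsilon$. The orders for which $\upsilon^\vee$ is nonnegative form an open set, so finitely many $\upsilon$ account for all orders. If $\lambda$ is interior to $\tau$, choose an order refining the pairing with $\lambda$; the corresponding $\upsilon$ contains $\lambda$. This proves the claim.

We get morphisms $[U_\upsilon/T]\to\SZ\to\SM'$. By Lemma \ref{lem:rees}(3), $\varphi_z$ maps each $\upsilon$ linearly into an apartment. Cutting by finitely many hyperplanes gives the required subdivision.
\end{proof}

\begin{proposition}\label{prop:building}
The groups $G_E$ and $G_{E'}$ have the same rank, and $\varphi_z$ maps chambers onto chambers. It induces an isomorphism between the ordered sets of parabolic subgroups of $G_E$ and $G_{E'}$. In particular, it takes opposite Borel subgroups to opposite Borel subgroups.
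\end{proposition}

\begin{proof}
The linear maps of Lemma \ref{lem:PL} are injective, and the lemma also applies to $\varphi_z^{-1}$. So the ranks agree.

Let $\lambda$ be a regular point of a chamber $C$, and let $C'$ be a chamber containing $\varphi_z(\lambda)$. Some cone $\tau'\subset C'$ containing $\varphi_z(\lambda)$ is mapped by $\varphi_z^{-1}$ into a chamber. That chamber contains $\lambda$, so it is $C$. Thus $\varphi_z(C)$ contains $\tau'$, and hence a regular point of $C'$. As $\varphi_z(C)$ lies in a finite union of chambers, there are only finitely many possibilities for $C'$. Therefore $\varphi_z(\lambda)$ is regular.

It follows that two cones of the subdivision of $C$ which share an interior point of $C$ are mapped into the same chamber. By connectedness, $\varphi_z(C)$ lies in a single chamber. The same statement for $\varphi_z^{-1}$ shows that it is a chamber. Then $\varphi_z$ preserves intersections of chambers, which gives the assertion on parabolic subgroups. Finally, two Borel subgroups are opposite exactly when their chambers are at maximal gallery distance.
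\end{proof}

We also write $\varphi_z$ for the resulting bijection on Borel subgroups.

\begin{definition}
Let $K$ be any field. A point $z\in\SZ(K)$ is \emph{standard} if there are a $K$-linear field isomorphism $\alpha:K(X)\to K(X')$ and an $\alpha$-semilinear isomorphism of Lie algebras $\beta:\fg_{p(z)}\to\fg_{q(z)}$ which induce $\varphi_{z_\Omega}$ on Borel subgroups for every algebraically closed $\Omega\supset K$.
\end{definition}

Such a pair is unique, even if $\alpha$ is not required to be linear. Indeed, each root group acts freely on some set of Borel subgroups. So a semilinear automorphism fixing all Borel subgroups is the identity on each root space, and hence is the identity.

\begin{lemma}\label{lem:descent}
Let $z\in\SZ(K)$. Suppose that, for every algebraically closed $\Omega$ of infinite transcendence degree over $K$, the map $\varphi_{z_\Omega}$ on Borel subgroups is induced by an abstract field isomorphism $\alpha:\Omega(X)\to\Omega(X')$ and an $\alpha$-semilinear isomorphism $\beta$ of Lie algebras. Then $z$ is standard.
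\end{lemma}

\begin{proof}
By uniqueness, $(\alpha,\beta)$ commutes with $\Aut(\Omega/K)$. We have $\alpha(\Omega)=\Omega$, since the constants are the rational functions having roots of all orders.

If $u\in\Omega$ is transcendental over $K$, then $\alpha(u)$ is fixed by $\Aut(\Omega/K(u))$. Hence $\alpha(u)=R(u)$ for a rational function $R$ over $K$. All such $u$ are conjugate, so $R$ does not depend on $u$. It is additive, multiplicative and nonzero, so $R(u)=u$. Every element of $\Omega$ is a difference of two transcendental elements, and therefore $\alpha$ is $\Omega$-linear.

Taking invariants under $\Aut(\Omega/K)$ shows that the pair is defined over $K$. Any two fields $\Omega$ embed in a third, so by uniqueness the pair is independent of $\Omega$.
\end{proof}

We use the following case of \cite[Theorem 5.8]{Ti}. Let $H$ and $H'$ be split simple adjoint groups of rank at least two over fields $F$ and $F'$ of characteristic zero. Then every isomorphism between their ordered sets of parabolic subgroups is induced by a field isomorphism $F\to F'$ and an isomorphism $H\otimes_FF'\to H'$. Combining this with Proposition \ref{prop:building} and Lemma \ref{lem:descent}, we obtain:

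\begin{corollary}\label{cor:tits}
If the Lie algebras $\fg_E$, for $E$ in $\SM$, have rank at least two, then every point of $\SZ$ is standard. \qed
\end{corollary}

\section{Compatibility with specialization}\label{sec:specialization}

From here to the end of Section \ref{sec:extension}, $\SM=\Bun_\SG$ and $\SM'=\Bun_{\SG'}$.

Let $\kappa$ be algebraically closed, $R=\kappa[[t]]$, and $K=\bigcup_n\kappa((t^{1/n}))$. The order of vanishing along the special fibre defines a valuation ring $O\subset K(X)$ with residue field $\kappa(X)$. Define $O'\subset K(X')$ in the same way. For $E\in\SM(R)$, the automorphisms of $E$ give a reductive group scheme over $O$. Its scheme of Borel subgroups is proper, so each Borel subgroup $B\subset G_{E_K}$ has a specialization $\spe(B)\subset G_{E_\kappa}$.

\begin{proposition}\label{prop:sp}
For $z\in\SZ(R)$ we have $\spe\circ\,\varphi_{z_K}=\varphi_{z_\kappa}\circ\spe$ on Borel subgroups.
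\end{proposition}

\begin{proof}
Put $E=p(z)$ and fix $B$. Replacing $t$ by a root, we may assume that $B$ is defined over $\kappa((t))(X)$.

We first reduce to the case where $B$ extends to a Borel subgroup scheme over all of $X_R$. Choose a Borel subgroup scheme $B_1\subset\SG$. Over the local ring of $X_R$ at the generic point of the special fibre, $B$ defines a reduction of $E$ to $B_1$. This reduction is trivial, because $B_1$ is split solvable there. So, away from a relative effective divisor of $X_R$, the pair $(E,B)$ is isomorphic to the trivial torsor with the subgroup $B_1$.

This isomorphism is an $R$-point of a Hecke stack $\SH$, which classifies two torsors, a divisor of fixed degree, and an isomorphism away from the divisor with poles of bounded order. Both projections $\SH\to\SM$ are representable and proper, since the Beilinson--Drinfeld Grassmannian is ind-proper \cite[\S5.3]{BD}. The divisor is constant along any morphism $\Theta\to\SH$. Thus the bijections of buildings attached to $\SH$ are induced by the given isomorphisms of generic fibres, and they commute with $\spe$. Replacing $\SZ$ by $\SH\times_\SM\SZ$ achieves the reduction.

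Choose a regular cocharacter $\lambda$ in the chamber of $B$. The construction of Lemma \ref{lem:rees}(2), carried out over $X_R$, gives a morphism $\Theta_R\to\SM$. The point $z$ defines an equivariant section of $\SZ\times_\SM\BA^1_R$ away from the origin of the special fibre. Resolve it by repeatedly blowing up points of indeterminacy, all of which are fixed by $\Gm$. We obtain a regular surface $W\to\BA^1_R$ and a morphism $[W/\Gm]\to\SZ$.

The special fibre of $W$ is a chain $C_0,\dots,C_m$, where $C_0$ is the strict transform of $\BA^1_\kappa$. The surface is covered by invariant charts
$$U_i=\Spec R[x,y]/(x^{a_i}y^{b_i}-t),\qquad 0\le i\le m,$$
with weights as in Lemma \ref{lem:linear}. In $U_i$ the curve $C_i$ is $\{y=0\}$, and for $i<m$ the curve $C_{i+1}$ is $\{x=0\}$. We have $a_m=0$, and $U_m$ contains the whole generic fibre. Choose a $\kappa$-point $c_i$ in the open orbit of $C_i$, with $c_0=1$, and let $z_i\in\SZ(\kappa)$ be its image. Thus $z_0=z_\kappa$.

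Restrict the family of $\SG'$-torsors on $W$ to the completed local ring $\widehat O$ of $X'_R$ at the generic point of the special fibre. By Lemma \ref{lem:linear}, on $U_i\otimes_R\widehat O$ it is trivial, with action given by a cocharacter $\rho_i$. Let $P_i^\pm$ be the constant families $P(\pm\rho_i)$ in this trivialization.

The orbit map $s\mapsto s\cdot c_i$ defines a filtration of $z_i$ whose image under $q$ has parabolic subgroup $P_i^+(c_i)$. Its image under $p$ is given by $\lambda$. By Proposition \ref{prop:building}, $\rho_i$ is regular, and
\begin{equation}\label{eq:c0}
P_0^+(c_0)=\varphi_{z_\kappa}(\spe B).
\end{equation}
For $i\ge1$, the map $s\mapsto s^{-1}\cdot c_i$ defines a second filtration of $z_i$, whose image under $q$ has parabolic subgroup $P^-_{i-1}(c_i)$. Since $C_i$ is contracted in $\BA^1_R$, the images under $p$ of these two filtrations are the cocharacters $\lambda$ and $-\lambda$ of the graded torsor $p(z_i)$. Hence $P_i^+(c_i)$ and $P_{i-1}^-(c_i)$ are opposite.

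The subgroup $\varphi_{z_K}(B)$ defines an equivariant family $P$ of Borel subgroups on the open orbit of the generic fibre. By properness and equivariance, $P$ extends over the open orbit of each $C_i$. We show by descending induction that $P(c_i)=P_i^+(c_i)$. For $i=m$ this holds because $P=P_m^+$ on the generic fibre.

Suppose it holds for some $i\ge1$. Then $P$ is opposite to $P_{i-1}^-$ at $c_i$, and so on the whole open set $\{y\ne0\}$ of $U_{i-1}\otimes\widehat O$. There we can write
$$P=\exp(u)\,P_{i-1}^+\exp(-u),$$
where $u$ is an equivariant function with values in the nilradical of the Lie algebra of $P_{i-1}^-$. Each nonzero root coordinate of $u$ is homogeneous of negative weight. It is therefore a unit of $\widehat O$ times a monomial $x^jy^l$, with $j\ge0$ by regularity, and the negativity of the weight forces $l>0$. So $u$ extends by zero along $C_{i-1}$, which completes the induction.

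Finally $P(c_0)=\spe(\varphi_{z_K}B)$, and the result follows from \eqref{eq:c0}.
\end{proof}

\begin{corollary}\label{cor:integral}
Let $z\in\SZ(R)$ have standard generic point, with pair $(\alpha,\beta)$. Then $\alpha$ comes from an isomorphism $\sigma:X'_R\to X_R$, and $\beta$ extends to an isomorphism $\sigma^*\ad p(z)\to\ad q(z)$ at the generic point of the special fibre.
\end{corollary}

\begin{proof}
Choose opposite Borel subgroups $B^\pm$ over $O$. By Propositions \ref{prop:sp} and \ref{prop:building}, their images under $\varphi_{z_K}$ have opposite specializations, so they are opposite over $O'$. Let $e_a$ and $e'_a$ be generators, over $O$ and $O'$, of the corresponding root spaces. Write $\beta(e_a)=c_ae'_a$ with $c_a\in K(X')^*$.

Let $\fm$ and $\fm'$ be the maximal ideals of $O$ and $O'$. Take the one of $B^\pm$ whose Lie algebra does not contain $e_a$. Its conjugate by $\exp(ue_a)$ has the same specialization as it does if and only if $u\in\fm$. The analogous statement holds on $X'$. Proposition \ref{prop:sp} and the injectivity of $\varphi_{z_\kappa}$ therefore give $c_a\alpha(\fm)=\fm'$.

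Since $O=\{u\mid u\fm\subset\fm\}$, and likewise for $O'$, it follows that $\alpha(O)=O'$ and that each $c_a$ is a unit. The root vectors generate the Lie algebras, so $\beta$ is an isomorphism over $O'$. The birational map $X'_R\dashrightarrow X_R$ defined by $\alpha$ is an isomorphism in codimension one between regular surfaces projective over $R$. It is therefore an isomorphism.
\end{proof}

\section{Groups of rank one}\label{sec:rankone}

We begin with two remarks valid in any rank. Suppose that the fibres of $q$ have dimension at most $c$. For a geometric point $w$ of $\SZ$, the group $\Aut q(w)$ acts on the fibre of $q$ with stabilizer $\Aut w$, and $\Aut w$ embeds in $\Aut p(w)$. Hence
\begin{equation}\label{eq:aut}
h^0(\ad q(w))\ \le\ h^0(\ad p(w))+c.
\end{equation}

Next, let $z$ be a geometric point and $B$ a Borel subgroup of $G_{p(z)}$. Lift a regular cocharacter in the chamber of $B$ to a filtration of $z$, and let $z_B$ be its value at $0$. This point comes with a cocharacter of its automorphism group, which gives gradings
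\begin{equation}\label{eq:graded}
\begin{aligned}
\ad p(z_B)&=\SO^{\oplus\ell}\oplus\bigoplus\nolimits_{a>0}(N_a\oplus N_a^{-1}),\\
\ad q(z_B)&=\SO^{\oplus\ell}\oplus\bigoplus\nolimits_{a>0}(N'_a\oplus N_a'^{-1}).
\end{aligned}
\end{equation}
Here $\ell$ is the rank, the line bundles $N_a$ are the graded pieces of the quotient of $\ad p(z)$ by the Lie algebra of $B$, and the $N'_a$ are defined in the same way by $\varphi_z(B)$.

The rest of the section proves the following.

\begin{proposition}\label{prop:rankone}
If $\fg$ has rank one and the fibres of $q$ have bounded dimension, then every point of $\SZ$ is standard.
\end{proposition}

Let $z\in\SZ(K)$, and let $\Omega\supset K$ be as in Lemma \ref{lem:descent}. To verify the hypothesis of that lemma we may assume that $K$ is algebraically closed. Identify the two varieties of Borel subgroups with $\PP^1$, over $K(X)$ and $K(X')$ respectively. Then $\varphi=\varphi_{z_\Omega}$ is a bijection from morphisms $X_\Omega\to\PP^1$ to morphisms $X'_\Omega\to\PP^1$. We must show that it is a \emph{M\"obius map}, meaning a map
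$$f\longmapsto M(f\circ\sigma),\qquad \sigma:X'_\Omega\xrightarrow{\ \sim\ }X_\Omega,\quad M\in\PGL_2(\Omega(X')).$$

Let $g$ be the genus of $X$ and let $d$ be a large integer. In what follows, ``bounded'' means bounded above independently of $d$. The $K$-variety $\Mor_d(X,\PP^1)$ of morphisms of degree $d$ is smooth and irreducible of dimension $2d+1-g$. Let $f$ be an $\Omega$-point lying over its generic point. Write
$$f=[s],\quad s\in H^0(L)^{\oplus2},\qquad\qquad \varphi(f)=[s'],\quad s'\in H^0(L')^{\oplus2},$$
where $s$ and $s'$ have no zeros, and put $d'=\deg L'$.

Since $\varphi$ commutes with field embeddings over $K$, it is given at all points over the generic point by a rational map $\Phi:\Mor_d(X,\PP^1)\dashrightarrow\Mor_{d'}(X',\PP^1)$ defined over $K$. Identify the tangent space at $f$ with $H^0(L^2)$, so that $s+\epsilon\dot s$ corresponds to $s\wedge\dot s$, and do the same at $\varphi(f)$. The differential of $\Phi$ at $f$ is then a linear map
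$$A:H^0(L^2)\too H^0(L'^2).$$

\begin{lemma}\label{lem:derivative}
The difference $d'-d$ is bounded, and $A$ is injective. Moreover, $L$, $L'$ and a nonzero multiple of $A$ are defined over an algebraically closed subfield $K_1\subset\Omega$ of bounded transcendence degree over $K$.
\end{lemma}

\begin{proof}
Put $w=(z_\Omega)_f$. The line bundles in \eqref{eq:graded} are $N=L^2(D)$ and $N'=L'^2(D')$. Here $D$ and $D'$ record the places where our identifications with $\PP^1$ degenerate; they range over a finite set of divisors defined over $K$, independent of $d$. So \eqref{eq:aut} bounds $d'-d$.

The grading identifies the Borel subgroups of $G_{p(w)}$ with the rational sections of $N$ together with a point $\infty$, and similarly for $q(w)$. Apply Proposition \ref{prop:sp} to the composite $\Spec\Omega[[t]]\to\Theta\to\SZ$, whose generic point is a base change of $z$ and whose special point is $w$. Choose affine coordinates $u$ and $u'$ on the two projective lines, over $\Omega(X)$ and $\Omega(X')$, vanishing at $f$ and $\varphi(f)$. The two specialization maps are the reductions of $u/t^a$ and $u'/t^b$, for some integers $a,b>0$. Applied to Borel subgroups which do not depend on $t$, the proposition gives $\varphi_w(0)=0$ and $\varphi_w(\infty)=\infty$.

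For $0\ne h\in H^0(L^2)$, take an arc $f_t$ in $\Mor_d(X,\PP^1)$, with parameter $t^a$, tangent to $h$ at $f$. Using $du$ and $du'$ to view tangent vectors as rational functions, we have
$$u(f_t)=t^ah+\cdots,\qquad u'(\Phi(f_t))=t^aA(h)+\cdots.$$
By the proposition, the leading term of $u'(\Phi(f_t))$ is $t^b\varphi_w(h)$, where $\varphi_w(h)\ne0,\infty$. Now $A\neq0$, because $\Phi$ is not constant and the characteristic is zero. It follows that $a=b$, and then that $A(h)=\varphi_w(h)$ for every $h$. Thus $A$ is injective.

The graded torsor $q(w)$ is determined by a line bundle on $X'$, and $w$ lies in the fibre of $q$ over it. So $w$, with its grading, is defined over an algebraically closed field $K_1$ of bounded transcendence degree. Enlarge $K_1$ so that $L$ and $L'$ are defined over it too. The map $\varphi_w$ commutes with $\Aut(\Omega/K_1)$ for the $K_1$-structures on $N$ and $N'$ coming from $w$. A $K_1$-structure on a line bundle is unique up to a scalar, so a multiple of $A$ is defined over $K_1$.
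\end{proof}

The next lemma uses Green's $H^0$-lemma \cite[Theorem 4.e.1]{Gr}: if $I\subset H^0(L_1)$ is a base point free linear system on a curve and $h^1(L_2\otimes L_1^{-1})\le\dim I-2$, then $I\otimes H^0(L_2)\to H^0(L_1\otimes L_2)$ is surjective. Put $F'=\Omega(X')$.

\begin{lemma}\label{lem:form}
Let $V\subset H^0(L)^{\oplus2}$ have codimension at most $e$, with $d$ large in terms of $e$ and $g$. Let $A:H^0(L^2)\to F'$ be an injective $\Omega$-linear map such that the alternating form $A(v_1\wedge v_2)$ has rank at most two on $V\otimes_\Omega F'$. Then there are a nonconstant morphism $\sigma:X'_\Omega\to X_\Omega$ and a nonzero rational section $m$ of $\sigma^*L^{-2}$ such that
$$A(v_1\wedge v_2)=m\cdot\sigma^*(v_1\wedge v_2)\qquad\text{for all }v_1,v_2\in V.$$
\end{lemma}

\begin{proof}
Extend scalars to an algebraic closure $\Lambda$ of $F'$, so that $A$ becomes a linear functional on $H^0(X_\Lambda,L^2)$. The alternating form has rank at most $2e+2$ on $H^0(L)^{\oplus2}$. So the kernel $I$ of the symmetric form $A(h_1h_2)$ on $H^0(L)$ has codimension at most $e+1$, and its base divisor $D$ has degree at most $e+1$.

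By Green's lemma, $I\cdot H^0(L)=H^0(L^2(-D))$. Thus $A$ factors through restriction to $D$. Consequently $I=H^0(L(-D))$, and the induced symmetric form on $H^0(L|_D)$ is nondegenerate. Write $D=D_0+D_1$, where $D_0$ is the part supported on $X(\Omega)$. The injectivity of $A$ over $\Omega$ gives $D_1\ne0$.

Let $V_0\subset V$ consist of the sections vanishing on $D_0$. It is defined over $\Omega$ and has codimension at most $3e+2$ in $H^0(L)^{\oplus2}$. We claim that $V_0\otimes\Lambda$ surjects onto $H^0(L|_{D_1})^{\oplus2}$. Take $3e+3$ embeddings of $\Lambda$ in a larger field, with images algebraically independent over $\Omega$. They give $3e+3$ disjoint conjugates of $D_1$, and $H^0(L)$ surjects onto the sections of $L$ on their sum. If the claim failed, it would fail for every conjugate, and $V_0$ would have codimension at least $3e+3$.

We can therefore write $V\otimes\Lambda=V_1\oplus V_2$, where $V_1\subset V_0\otimes\Lambda$ restricts isomorphically to $D_1$ and $V_2$ vanishes on $D_1$. These summands are orthogonal, and the form has rank $2\deg D_1$ on $V_1$. Hence $\deg D_1=1$ and the form vanishes on $V_2$. So on $V$ it is a multiple of the value of $v_1\wedge v_2$ at the point $D_1$. This point is Galois invariant, because $I$ is defined over $F'$. It is thus a nonconstant $F'$-point of $X$, which is the required $\sigma$.
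\end{proof}

\begin{lemma}\label{lem:leaf}
For large $d$ there is a M\"obius map $\gamma$ with $\gamma(f)=\varphi(f)$, defined over an algebraically closed field $K_2\supset K_1$ of bounded transcendence degree over $K$.
\end{lemma}

\begin{proof}
Let $V=\{\partial s\}\subset H^0(L)^{\oplus2}$, where $\partial$ runs over the $K_1$-derivations of $\Omega$. Its dimension is the transcendence degree of $s$ over $K_1$, so its codimension $e$ is bounded. After multiplying $s$ by a new transcendental, we have $s\in V$. Then rescale $s'$ so that $A$ itself is defined over $K_1$. The chain rule gives
\begin{equation}\label{eq:oneform}
s'\wedge\partial s'=A(s\wedge\partial s).
\end{equation}
Apply $\partial_1$ to \eqref{eq:oneform} for $\partial_2$, antisymmetrize, and subtract \eqref{eq:oneform} for $[\partial_1,\partial_2]$. Since $A$ commutes with the derivations, we get
\begin{equation}\label{eq:twoform}
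\partial_1s'\wedge\partial_2s'=A(\partial_1s\wedge\partial_2s).
\end{equation}
The vectors $\partial s'$ lie in a two-dimensional $F'$-vector space. So, after trivializing $L'$ generically, Lemma \ref{lem:form} applies and gives $\sigma$ and $m$.

Choose $\partial_1,\partial_2$ with $\partial_1s\wedge\partial_2s\ne0$. Define a rational map $M:\sigma^*L^{\oplus2}\dashrightarrow L'^{\oplus2}$ by $M\sigma^*\partial_is=\partial_is'$ for $i=1,2$. Its determinant is $m$. Pairing with $\partial_1s'$ and $\partial_2s'$, equations \eqref{eq:twoform} and \eqref{eq:oneform} give
$$M\sigma^*\partial s=\partial s'\quad\text{for all }\partial,\qquad\qquad M\sigma^*s=s'.$$

For large $d$, the subsheaf $\mathcal V\subset L^{\oplus2}$ generated by $V$ has rank two and colength at most $e$. The first identity shows that $M$ restricts to an injective homomorphism $\sigma^*\mathcal V\to L'^{\oplus2}$. Hence $(2d-e)\deg\sigma\le2d'$, and $\sigma$ is an isomorphism by Lemma \ref{lem:derivative}. Furthermore, the entries of $M$ are sections of a line bundle of degree at most $d'-d+e$, which is bounded. So $\gamma=(\sigma,M)$ depends on a bounded number of parameters. The second identity says that $\gamma(f)=\varphi(f)$.
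\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rankone}]
Let $K_0\subset K_1$ be the algebraic closure of the field of definition of $L$ over $K$, and let $Q$ be the projective space of lines in $H^0(L)^{\oplus2}$ over $K_0$. Each point of $Q$ defines a map to $\PP^1$, and $f$ lies over the generic point of $Q$.

The closure $W$ of $f$ in $Q_{K_2}$ has bounded codimension. The maps $\varphi$ and $\gamma$ agree at all points over the generic point of $W$. Every point of $W$ is, after a field extension, the limit of an arc of such points. So by Proposition \ref{prop:sp}, applied to the constant family $z$, they agree on all of $W$.

For $\tau\in\Aut(\Omega/K_0)$, the maps $\varphi$ and $\gamma^\tau$ likewise agree on $W^\tau$. Thus the M\"obius map $\delta=\gamma^{-1}\gamma^\tau$ fixes every function defined by a point of $W\cap W^\tau$. As $Q$ is a projective space, this intersection has codimension less than some $n$ independent of $d$ and $\tau$.

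Suppose that $\delta=(\sigma_0,M_0)$ is not the identity, and choose general points $x_1,\dots,x_n$ of $X_\Omega$. A pair of sections $v$ defining a fixed function satisfies
$$v(x_i)\wedge M_0(x_i)\,v(\sigma_0x_i)=0,\qquad i=1,\dots,n.$$
These are nontrivial conditions on the values of $v$ on the disjoint sets $\{x_i,\sigma_0x_i\}$. For $d\ge2g+2n$ those values are independent, so the conditions define a locus of codimension $n$. This contradiction shows that $\gamma^\tau=\gamma$ for all $\tau$.

Hence $\gamma$ is defined over $K_0$, and the argument used for $W$ shows that $\varphi=\gamma$ on all of $Q$. Every map $X_\Omega\to\PP^1$ of degree at most $d-g$ is defined by a point of $Q$. A M\"obius map is determined by its values on $0,1,\infty$ and on generators of the function field. So $\gamma$ is independent of the large integer $d$, and $\varphi=\gamma$. Lemma \ref{lem:descent} finishes the proof.
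\end{proof}

\section{Extension to the whole correspondence}\label{sec:extension}

Let $z$ be a standard geometric point. Use its pair $(\alpha,\beta)$ to identify the two curves and the generic fibres of the two adjoint bundles. At each point $x$ of the curve, the relative position of $\ad p(z)$ and $\ad q(z)$ is a dominant coweight $\lambda_x$ of the adjoint group. It vanishes exactly when $\beta$ is an isomorphism at $x$. Define the \emph{size} of $z$ to be
$$|z|=\sum_x\sum_{a>0}\langle a,\lambda_x\rangle.$$
This is the dimension of the variety of modifications of a fixed bundle of types $\lambda_x$ at the given points.

\begin{lemma}\label{lem:size}
If the fibres of $q$ have dimension at most $c$, then $|z|\le c$.
\end{lemma}

\begin{proof}
Let $S$ be the finite set where $\lambda_x\ne0$. For $x\in S$, the Cartan decomposition provides a Borel subgroup $B_x$, over the completion of the function field at $x$, for which $N'_a=N_a(\langle a,\lambda_x\rangle x)$ near $x$. The same holds for all Borel subgroups $x$-adically close to $B_x$, since they are conjugate to $B_x$ by elements preserving both lattices. By weak approximation on the flag variety, choose $B_0\subset G_{p(z)}$ close to every $B_x$.

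Let $e$ be a sum of root vectors for the negatives of the simple roots of $B_0$, and let $h$ be a nonconstant function vanishing on $S$. Let $B$ be the conjugate of $B_0$ by $\exp(h^ne)$. For large $n$ it is still close to every $B_x$. In a trivialization making $B_0$ and $e$ constant, $B$ is the composite of $h^n:X\to\PP^1$ with the orbit of a principal $\SL_2$ in the flag variety. Therefore
$$\deg N_a=2n\operatorname{ht}(a)\deg h+O(1)$$
for each positive root $a$. For large $n$, \eqref{eq:graded} and the Riemann--Roch theorem give $h^0(\ad q(z_B))-h^0(\ad p(z_B))=|z|$. Now apply \eqref{eq:aut}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\SG$ and $\SG'$ be simple group schemes on smooth complex projective curves $X$ and $X'$, and let $\SZ$ be an integral proper correspondence between $\Bun_\SG$ and $\Bun_{\SG'}$. If $\fg$ has rank one, assume that $p$ or $q$ has fibres of bounded dimension. Then $X\cong X'$, $\fg\cong\fg'$, and $\SZ$ is of Hecke type.

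If one projection has fibres of dimension at most $c$, every geometric point of $\SZ$ has size at most $c$. If one projection is finite, the divisor $D$ can be taken to be empty.
\end{theorem}

\begin{proof}
The notions of standard point and of size are symmetric in $p$ and $q$. By Corollary \ref{cor:tits} and Proposition \ref{prop:rankone}, all points of $\SZ$ are standard. Any $\CC$-point gives $X\cong X'$ and $\fg\cong\fg'$. The bound on the size is Lemma \ref{lem:size}.

Let $\eta$ be the generic point of a smooth integral chart of $\SZ$. Its pair defines an isomorphism $\sigma_\eta:X'_\eta\to X_\eta$ and a rational isomorphism $\beta_\eta$. Let $D_\eta$ be the reduced divisor where $\beta_\eta$ is not an isomorphism, and let $n$ be its degree. By uniqueness of the pair, these data are compatible with changes of chart. They therefore define a rational map
$$\SZ\ \dashrightarrow\ \Isom(X',X)\times\Sym^nX'.$$
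Choose a projective compactification $J$ of $\Isom(X',X)$, and let $\widetilde\SZ$ be the normalization of the closure of the graph in $\SZ\times J\times\Sym^nX'$. The last factor provides a relative divisor $D$.

Let $S\to\widetilde\SZ$ be a smooth integral chart and $s\in S$ any point. Choose a discrete valuation ring of $\CC(S)$ dominating $\SO_{S,s}$, and a local embedding of it in a ring $\kappa[[t]]$. By Corollary \ref{cor:integral}, the image of $s$ in $J$ lies in $\Isom(X',X)$. This defines $\sigma$ over all of $\widetilde\SZ$.

When $s$ has codimension one, the same corollary shows that $\beta$ is an isomorphism at the generic point of $X'\times\{s\}$. By the definition of $D$, it is also an isomorphism at all codimension one points outside $D$ which dominate $S$. Since $X'\times S$ is normal, $\beta$ and its inverse are regular on the complement of $D$. By uniqueness they descend to $\widetilde\SZ$, so $\SZ$ is of Hecke type.

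If one projection is finite, all sizes are zero, and so $n=0$.
\end{proof}

Applying the theorem to a reduced irreducible component gives the following Torelli theorem.

\begin{corollary}
Suppose that a nonempty stack has representable proper morphisms to $\Bun_\SG$ and to $\Bun_{\SG'}$. If $\fg$ has rank at least two, or if one of the morphisms is finite, then $X\cong X'$ and $\fg\cong\fg'$. In particular, every nonempty closed substack of $\Bun_\SG$ determines $X$ and $\fg$. \qed
\end{corollary}

\begin{corollary}\label{cor:basic}
For curves of any genus and $r,r'\ge2$, every representable proper morphism $\Psi:\SM(X,r,\xi)\to\SM(X',r',\xi')$ is isomorphic to a basic transformation.
\end{corollary}

\begin{proof}
Put $\SM=\SM(X,r,\xi)$, and apply Theorem \ref{thm:main} to $\SZ=\SM$, with $p$ the identity and $q=\Psi$. Then $r=r'$ and $D$ is empty.

We have $H^0(\SM,\SO)=\CC$ and $\Pic\SM\cong\mathbb Z$ \cite[\S4.2]{BH}, and $\SM$ is dominated by an affine space of extensions. Each component of $\Isom(X',X)$ is affine or an elliptic curve. It follows that $\sigma$ is constant, so that $\widetilde\SZ=\SM$ by construction.

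An automorphism of $\mathfrak{sl}_r$ is inner up to the negative transpose. Hence $\beta$ shows that $\SE'$ is isomorphic to $\sigma^*\SE\otimes\mathcal L$ or to $\sigma^*\SE^\vee\otimes\mathcal L$, for a line bundle $\mathcal L$ on $X'\times\SM$. Taking determinants, $\mathcal L^r$ is pulled back from $X'$. So the induced map $\SM\to\Pic X'$ is constant, and since $\Pic\SM$ has no torsion, $\mathcal L$ is itself pulled back from $X'$. The isomorphism respects the determinants up to a constant, which we remove by rescaling.
\end{proof}

\section{Torsion-free sheaves in higher dimension}

\begin{theorem}\label{thm:birational}
Let $X$ and $X'$ be smooth complex projective varieties, $r\ge3$ and $r'\ge1$. There is a proper correspondence between $\ST(X,r)$ and $\ST(X',r')$ if and only if $r=r'$ and $X$ is birational to $X'$.
\end{theorem}

\begin{proof}
Given a correspondence, choose a $\CC$-point of it. Proposition \ref{prop:building} gives $r=r'$, and Corollary \ref{cor:tits} gives a $\CC$-linear isomorphism $\CC(X)\cong\CC(X')$.

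For the converse, first let $\pi:Y\to X$ be a birational morphism of smooth projective varieties, with fixed polarizations. Let $\SZ_\pi$ be the stack of triples $(E,E',u)$, where $E\in\ST(X,r)$ and $E'\in\ST(Y,r)$ have the Hilbert polynomials of the trivial bundles, and $u:\pi^*E\to E'$ is generically an isomorphism on each fibre. It is of finite type over $\ST(X,r)\times\ST(Y,r)$. It is representable over each factor, because an automorphism of a torsion-free sheaf is determined at the generic point.

If $E'$ ranges over a bounded family, so does $E$, being a subsheaf of $\pi_*E'$ with fixed Hilbert polynomial. If $E$ ranges over a bounded family, then $u$ bounds the minimal slope of $E'$ from below. This bounds its maximal slope from above, and $E'$ is bounded by Maruyama's theorem \cite[Theorem 3.3.7]{HuL}. So both projections are of finite type.

Over a discrete valuation ring, the flat extensions of a torsion-free sheaf having torsion-free special fibre correspond bijectively to lattices at the generic point of the special fibre \cite[Proposition 6]{La}. The extension is the intersection of the given sheaf with the lattice. Thus an extension of either $E$ or $E'$ determines a unique extension of the triple, and both projections are proper.

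If $X$ and $X'$ are birational, choose a smooth projective $Y$ with birational morphisms $\pi$ and $\pi'$ to them. Then $\SZ_\pi\times_{\ST(Y,r)}\SZ_{\pi'}$ contains the trivial bundles and is a proper correspondence.
\end{proof}

\section{The case of unbounded fibres in rank two}

A rank two bundle with a rational section $s$ and trivial determinant determines the affine line $\{v\mid s\wedge v=1\}$ over the function field. Over a subfield of index $n$ this line is just an affine space of dimension $n$, which does not remember the curve. This observation leads to the following construction.

\begin{theorem}\label{thm:flexible}
For any smooth complex projective curves $X$ and $X'$, there is an integral proper correspondence between $\SM=\SM(X,2,\SO_X)$ and $\SM'=\SM(X',2,\SO_{X'})$ with $p$ and $q$ surjective.
\end{theorem}

\begin{proof}
Choose finite morphisms $\pi:X\to\PP^1$ and $\pi':X'\to\PP^1$ of the same degree $n$, and bases $(h_i)$ and $(h'_i)$ of $\CC(X)$ and $\CC(X')$ over $\CC(\PP^1)$. Choose divisors $D$ and $D'$ of degrees at least the genera of $X$ and $X'$.

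Let $\SD$ be the stack whose $S$-points are triples $(E,N,s)$, where $E\in\SM(S)$, $N$ is a line bundle on $S$, and $s:\SO(-D)\boxtimes N\to E$ is nonzero on each fibre. The morphism $\SD\to\SM$ is projective, and it is surjective by the Riemann--Roch theorem. Define $\SD'$ in the same way.

Fix an integer $e$. An $S$-point of $\SZ_e$ consists of points $(E,N,s)$ of $\SD$ and $(E',N,s')$ of $\SD'$ with the same $N$, and a subsheaf
$$\Gamma\ \subset\ \pi_*E\oplus\pi'_*E'$$
with $S$-flat quotient, of rank $n+1$ and degree $e$ on the fibres. On an open subset of $\PP^1\times S$ which is dense in each fibre, we require that
\begin{enumerate}
\item $\Gamma$ contains the pairs $(h_is,h'_is')$;
\item for each local section $(v,v')$ of $\Gamma$, the elements $s\wedge v$ and $s'\wedge v'$ are pullbacks of the same local section $a(v,v')$ of $N^{-1}$ on $\PP^1\times S$;
\item the functional $a$ is nonzero on each fibre.
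\end{enumerate}
The first two conditions are closed on $S$, and the third is open. Thus $\SZ_e$ is a locally closed substack of a relative Quot scheme, and is of finite type over $\SD\times\SD'$. Over a field, with $N$ trivialized, the conditions say that the generic fibre of $\Gamma$ is spanned by the $(h_is,h'_is')$ and by one pair $(v,v')$ with
$$s\wedge v=s'\wedge v'=1.$$
In particular $\Gamma\to\pi_*E$ is injective, and $\pi'^*\Gamma\to E'$ is generically surjective.

We show that $\SZ_e\to\SD$ is representable and proper; the same then holds for $\SD'$ by symmetry. An automorphism of a point which is trivial on $E$ and $N$ fixes $s'$ and $v'$, so it is trivial. This gives representability.

If $E$ ranges over a bounded family, then $\Gamma$, a subsheaf of $\pi_*E$ of fixed degree, has finitely many possible splitting types. The degrees of the quotient line bundles of $E'$ are then bounded below, so $E'$ ranges over a bounded family. Hence the morphism is of finite type.

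Finally, suppose that $(E,N,s)$ is given over a discrete valuation ring, and $(E',s',\Gamma)$ over its fraction field. At the generic point of the special fibre, complete $s$ to a basis $(s,v)$ of $E$ with $s\wedge v=1$. Let $v'$ be the unique rational section with $(v,v')\in\Gamma$. Conditions (1)--(3) force $(s',v')$ to be a basis of any extension of $E'$ at the generic point of the special fibre.

There is exactly one vector bundle extending $E'$ with this lattice, and its determinant is trivial. The section $s'$ extends to it and is nonzero on the special fibre. The subsheaf $\Gamma$ has a unique extension with flat quotient. At the generic point of the special fibre it has the basis formed by $(v,v')$ and the $(h_is,h'_is')$, so it satisfies (1)--(3). This verifies the valuative criterion.

Now take geometric generic points $E$ of $\SM$ and $E'$ of $\SM'$ over a common field. Choose $s,s',v,v'$ as above, and let $\Gamma$ be the saturated subsheaf they define. This is a point of some $\SZ_e$. Let $\SZ$ be its closure, with the reduced structure. The images of $\SZ$ in the irreducible stacks $\SM$ and $\SM'$ are closed and contain the generic points, so both projections are surjective.
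\end{proof}

If $X\not\cong X'$, this correspondence is not of Hecke type. By Theorem \ref{thm:main}, both of its projections then have fibres of arbitrarily large dimension.

\end{document}
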